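\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[An optimal quantitative log-Sobolev inequality]{An optimal quantitative log-Sobolev inequality for log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the deficit $\delta$ in the Gaussian logarithmic Sobolev inequality satisfies $W_2^2(\mu,\gamma)\le 2\pi(e^{2\delta}-1)$ for every centered log-concave measure $\mu$ on $\R^n$, and that $2\pi$ is the best constant in every dimension. This removes both parameters from a theorem of Indrei and Marcon. When the deficit is below a universal threshold, we determine the exact modulus of stability. No estimate of this kind survives an arbitrarily small negative lower bound on the Hessian of the potential. Bounds on the entropy and the Fisher information follow.
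\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Equality holds in the Gaussian log-Sobolev inequality of Stam and Gross \cite{St,Gr} only for translates of the standard Gaussian measure $\gamma$ \cite{Car}. The stability problem asks how far from these translates a measure with a given deficit can be. Dolbeault, Esteban, Figalli, Frank, and Loss \cite{DEFFL} proved a dimension-free estimate for the $L^2$ distance between square roots of densities. For the Wasserstein distance $W_2$, some hypothesis on the measure is necessary, as shown by Kim \cite{Kim} and by Eldan, Lehec, and Shenfeld \cite{ELS}.

Indrei and Marcon \cite{IM} obtained a dimension-free $W_2$ estimate for measures $e^{-V}dx$ with $\epsilon\,\Id\le D^2V\le(M+1)\Id$, where $\epsilon>0$. Fathi, Indrei, and Ledoux \cite{FIL} replaced this hypothesis by a spectral gap $\epsilon$. In both results the constant blows up as $\epsilon\to0$. Bobkov, Gozlan, Roberto, and Samson \cite{BGRS} proved a dimension-dependent estimate for measures with second moment at most $n$. Brigati, Dolbeault, and Simonov \cite{BDS} treated measures with a Gaussian moment bound. They also treated log-concave measures, with a constant depending on the dimension and on the second moment. For log-concave measures, the recent solution of the Kannan--Lov\'asz--Simonovits (KLS) conjecture, see \cite{BKL}, bounds the spectral gap in terms of one-dimensional marginals. It can therefore be combined with \cite{FIL} to give dimension-free estimates, with constants inherited from the KLS theorem.

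Here we prove an estimate for all log-concave measures which involves no parameter and has the optimal constant. As in \cite{IM}, we work with the eigenvalues of the derivative of the Brenier map. However, we use no Poincar\'e inequality for the measure, and in particular we do not use the KLS theorem. The main step is a sharp comparison between the largest eigenvalue and the derivative of the monotone map from the Gaussian to the exponential distribution.

\subsection{Main result}
For a probability density $f$ with respect to $d\gamma=(2\pi)^{-n/2}e^{-|x|^2/2}dx$, let
\[
\Ent(f):=\int f\log f\,d\gamma,\qquad I(f):=4\int|\nabla\sqrt f|^2\,d\gamma,\qquad \delta(f):=\frac12I(f)-\Ent(f).
\]
The log-Sobolev inequality says that $\delta(f)\ge0$. We call $f$ \emph{normalized} if $f\,d\gamma$ has unit mass and zero barycenter and $I(f)<\infty$. The deficit does not change when $f\,d\gamma$ is translated. Thus the $W_2$ estimates below hold for any barycenter, with $\gamma$ replaced by the corresponding translate.

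The theorem of Indrei and Marcon states that $W_2(f d\gamma,d\gamma)\le C(\epsilon,M)\,\delta(f)^{1/2}$ for normalized $f$ in
\[
\mathcal F(\epsilon,M):=\big\{e^{-h}:\ (-1+\epsilon)\Id\le D^2h\le M\,\Id\big\},\qquad \epsilon,M>0.
\]
Log-concavity of $f\,d\gamma$ is the endpoint $\epsilon=0$, $M=\infty$.

\begin{thm}\label{main}
If $f$ is normalized and $f\,d\gamma$ is log-concave, then
\begin{equation}\label{eq:main}
W_2^2(fd\gamma,d\gamma)\le2\pi\big(e^{2\delta(f)}-1\big).
\end{equation}
In every dimension $n\geq 1$, the constant $2\pi$ cannot be replaced by a smaller one.
\end{thm}

In particular, $W_2\le C\delta^{1/2}$ with a universal constant when $\delta\le1$. The ratio of the two sides of \eqref{eq:main} tends to $1$ along a sequence with $\delta\to\infty$, so the exponential growth is also optimal. For small deficits we can give the exact answer. Set
\begin{equation}\label{eq:psi}
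\psi(a):=\log a+\frac12\Big(\frac1{a^2}-1\Big),\qquad \rho(a):=\frac{(a-1)^2}{\psi(a)},\qquad \rho(1):=1.
\end{equation}
Thus $\psi(a)$ is the deficit of the Gaussian $\mathcal N(0,a^2)$ on the line, and $\rho(a)$ is its ratio $W_2^2/\delta$.

\begin{thm}\label{small}
There is a universal constant $\delta_0>0$ with the following property. If $f$ is normalized, $f\,d\gamma$ is log-concave, and $\delta(f)\le\delta_0$, then
\begin{equation}\label{eq:small}
\delta(f)\ge\psi\big(1+W_2(fd\gamma,d\gamma)\big).
\end{equation}
Equality holds for the centered Gaussians with covariance $\mathrm{diag}(s^2,1,\dots,1)$, $s\ge1$.
\end{thm}

Consequently $W_2\le(1+O(\sqrt\delta))\sqrt\delta$ as $\delta\to0$, uniformly in $n$. Inequality \eqref{eq:small} is false for large deficits, see \S\ref{sec:sharp}. We do not compute $\delta_0$, and we do not determine the exact modulus for $\delta>\delta_0$, where Theorem \ref{main} is only asymptotically exact.

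The next statement settles the remaining values of $\epsilon$. Its first part is a short consequence of the estimates in \cite{FIL}, although the $W_2$ constant stated there is weaker.

\begin{prop}\label{range}
\begin{enumerate}
\item[(i)] Let $\epsilon>0$. If $f$ is normalized and $f\,d\gamma$ has spectral gap at least $\epsilon$, then
\[
W_2^2(fd\gamma,d\gamma)\le\rho(\epsilon^{-1/2})\,\delta(f).
\]
Whenever $\mathcal F(\epsilon,M)$ is nonempty, the best constant in the theorem of Indrei and Marcon is $C(\epsilon,M)=\rho(\epsilon^{-1/2})^{1/2}$.
\item[(ii)] Let $\epsilon<0$ and $M\ge0$. There are normalized $f_j\in\mathcal F(\epsilon,M)$ with $\delta(f_j)\to0$ and $W_2(f_jd\gamma,d\gamma)\to\infty$.
\end{enumerate}
\end{prop}

In \S\ref{S2} we state the known results that we need. Section \ref{S3} contains the comparison theorem for the largest eigenvalue, the proofs of the statements above, and the examples. In \S\ref{S4} we pass from $W_2$ to the entropy and the Fisher information.

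\section{Preliminaries}\label{S2}

\subsection{The Brenier map}
For $\mu=f\,d\gamma=e^{-V}dx$, let $H(\mu):=\int V\,d\mu$ and $J(\mu):=\int|\nabla V|^2d\mu$ be the differential entropy and the Fisher information with respect to Lebesgue measure. Expanding the definitions gives the standard identity
\begin{equation}\label{eq:euclid}
\delta(f)=\frac12\big(J(\mu)-n\big)+H(\mu)-H(\gamma).
\end{equation}
We also write $\delta(\mu)$ for this quantity. Call $\mu$ \emph{regular} if it is centered, $V$ is smooth, and $c\,\Id\le D^2V\le C\,\Id$ for some $0<c\le C<\infty$.

\begin{lem}\label{approx}
If $f$ is normalized and $\mu=f\,d\gamma$ is log-concave, there are regular measures $\mu_j$ with $W_2(\mu_j,\mu)\to0$ and $\limsup_j\delta(\mu_j)\le\delta(\mu)$.
\end{lem}

\begin{proof}
The measure $\mu_t=\mu*\mathcal N(0,t\,\Id)=e^{-V_t}dx$ has a smooth potential with $0\le D^2V_t\le t^{-1}\Id$, and $W_2^2(\mu_t,\mu)\le nt$. Convolution decreases $J$, so de Bruijn's identity gives $H(\mu_t)\le H(\mu)+tJ(\mu)/2$. Hence $\delta(\mu_t)\le\delta(\mu)+tJ(\mu)/2$.

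For fixed $t$, normalize and recenter $e^{-V_t-\tau|x|^2}dx$, where $\tau>0$. The result is regular. Since $|V_t|+|\nabla V_t|^2\le C_t(1+|x|^2)$, dominated convergence shows that as $\tau\to0$ it converges to $\mu_t$ in $W_2$, with convergence of $H$ and $J$. A diagonal sequence has the required properties.
\end{proof}

It is therefore enough to prove \eqref{eq:main} and \eqref{eq:small} for regular measures (halving $\delta_0$ afterwards). Let $\mu$ be regular and let $T=\nabla\Phi$ be the Brenier map from $\gamma$ to $\mu$. By Caffarelli's regularity theory and his contraction theorem \cite{Caf}, applied to $T$ and $T^{-1}$, the function $\Phi$ is smooth and
\[
C^{-1/2}\Id\le A:=D^2\Phi\le c^{-1/2}\Id;
\]
see also \cite[\S3]{Ko1}. These bounds serve only to justify the computations. Let $a_1(x)\ge\dots\ge a_n(x)$ be the eigenvalues of $A(x)$, and put
\[
\delta_i:=\int\psi(a_i)\,d\gamma\ \ge0 .
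\]

\begin{thm}[Kolesnikov {\cite[Theorem 3.1]{Ko1}}]
If $\mu$ has finite second moment, $J(\mu)<\infty$, and $\nabla\Psi$ is the Brenier map from $\mu$ to $\gamma$, then $J(\mu)\ge\int\|D^2\Psi\|_{HS}^2\,d\mu$.
\end{thm}

In our notation this reads $J(\mu)\ge\sum_i\int a_i^{-2}d\gamma$. A change of variables gives $H(\mu)-H(\gamma)=\int\log\det A\,d\gamma$. Hence, by \eqref{eq:euclid},
\begin{equation}\label{eq:deficit}
\delta(\mu)\ge\sum_{i=1}^n\delta_i .
\end{equation}

\subsection{Gaussian rearrangement}
Let $Z,Z'$ be independent standard Gaussian vectors and set $Z_t=tZ+\sqrt{1-t^2}\,Z'$. For $F\in L^2(\gamma)$, define
\[
RF(x):=\int_0^1\E F\big(tx+\sqrt{1-t^2}\,Z'\big)\,dt,\qquad Q(F):=\int F\,RF\,d\gamma=\int_0^1\E\big[F(Z)F(Z_t)\big]dt.
\]
The operator $R=(1-\Delta+x\cdot\nabla)^{-1}$ acts on Hermite polynomials of degree $k$ as multiplication by $1/(k+1)$. Consequently,
\begin{equation}\label{eq:Q}
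\Big(\int F\,d\gamma\Big)^2\le Q(F)\le\Big(\int F\,d\gamma\Big)^2+\frac12\Var_\gamma F,\qquad \Var_\gamma G=\sum_{k=1}^nQ(\partial_kG)
\end{equation}
for $F\in L^2(\gamma)$ and $G\in W^{1,2}(\gamma)$. We use the same notation for the standard Gaussian measure $\gamma_1$ on the line. There $R$ preserves the class of nonnegative nondecreasing functions.

Let $F^*$ be the nondecreasing function on $\R$ whose law under $\gamma_1$ is the law of $F$ under $\gamma$.

\begin{thm}[Ehrhard \cite{Eh}, see also \cite{CK}]\label{ehrhard}
If $F\in W^{1,2}(\gamma)$, then $F^*\in W^{1,2}(\gamma_1)$ and $\int|(F^*)'|^2d\gamma_1\le\int|\nabla F|^2d\gamma$.
\end{thm}

\begin{thm}[Borell \cite{Bo}]\label{borell}
For $t\in[0,1]$, among pairs of sets $B,B'$ of given Gaussian measures, the probability $\mathbb P(Z\in B,\,Z_t\in B')$ is maximized by nested half-spaces. In particular, by the layer cake formula, $Q(F)\le Q(F^*)$ for nonnegative $F\in L^2(\gamma)$.
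\end{thm}

\subsection{Two elementary functions}
Let $\varphi$ be the density of $\gamma_1$, and set
\[
p(z):=\int_z^\infty\varphi,\qquad \Lambda:=\frac{\varphi}{p}.
\]
A standard normal variable conditioned to exceed $z$ has mean $\Lambda(z)$ and variance $1-\Lambda(z)(\Lambda(z)-z)$. This variance tends to $0$ as $z\to+\infty$. Therefore
\begin{equation}\label{eq:hazard}
\Lambda>z,\qquad \Lambda'=\Lambda(\Lambda-z)\le1,\qquad \lim_{z\to+\infty}\Lambda'(z)=1 .
\end{equation}
The map $-\log p$ has derivative $\Lambda$ and sends $\gamma_1$ to the exponential law, which has mean $1$ and variance $1$. Using \eqref{eq:Q} and $\int\log\varphi\,d\gamma_1=-\frac12\log(2\pi e)$, we obtain
\begin{equation}\label{eq:model}
Q(\Lambda)=1,\qquad\int\log\Lambda\,d\gamma_1=-\frac12\log\frac{2\pi}e .
\end{equation}

\begin{lem}\label{rho}
The function $\rho$ is increasing on $(0,\infty)$. For every $b>0$ there is $\vartheta\in[0,1]$ such that
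\begin{equation}\label{eq:tangent}
\rho(bx)\le\rho(b)\big((1-\vartheta)x+\vartheta x^2\big)\qquad\text{for all }x>0.
\end{equation}
Moreover, $\rho(a)\le\bar\rho(a):=0.322\,a^2+1.291\,a$ for all $a>0$.
\end{lem}

\begin{proof}
Let $r(a)=\rho(a)/a$. By partial fractions,
\[
\frac1{r(a)}=\frac{a\log a}{(a-1)^2}-\frac{a+1}{2a(a-1)}=\frac1{2a}+\int_0^\infty\frac{t\,dt}{(1+t)^2(a+t)}=\int\frac{d\nu(t)}{a+t},
\]
where $\nu$ is a positive measure on $[0,\infty)$ independent of $a$. By Cauchy--Schwarz, $r(a)$ is the minimum of $\int(a+t)u^2d\nu$ over all $u$ with $\int u\,d\nu=1$. Thus $r$ is positive, increasing, and concave. Bounding $r$ by its tangent at $b$ gives \eqref{eq:tangent} with $\vartheta=br'(b)/r(b)\in[0,1]$.

At $b=8$ we have $\psi(8)=\log8-\frac{63}{128}=1.587254\ldots$, so
\[
r(8)=\frac{49}{8\psi(8)}=3.85886\ldots,\qquad r'(8)=r(8)\Big(\frac9{56}-\frac{63}{512\,\psi(8)}\Big)=0.32102\ldots
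\]
The tangent at $8$ has slope less than $0.322$ and intercept $r(8)-8r'(8)<1.291$.
\end{proof}

\section{Proofs}\label{S3}

In \S\S\ref{sec:top}--\ref{sec:small} the measure $\mu$ is regular. We write $\delta=\delta(\mu)$, $W=W_2(\mu,\gamma)$, and
\[
y:=\log a_1,\qquad g:=\exp\int y\,d\gamma,\qquad m:=\int a_1\,d\gamma,\qquad \sigma:=g\sqrt{2\pi/e},\qquad \delta':=\sum_{i\ge2}\delta_i .
\]

\subsection{The largest eigenvalue}\label{sec:top}
We begin with a Pogorelov-type computation, as in Caffarelli's contraction theorem. Integrated inequalities of this kind, and reverse H\"older inequalities for $a_1$, appear in the work of Kolesnikov \cite[\S7]{Ko1}, \cite[\S6]{Ko2}.

\begin{lem}\label{energy}
We have $y\in W^{1,2}(\gamma)$. For every nonnegative, nondecreasing, locally Lipschitz function $\chi$,
\begin{equation}\label{eq:energy}
\int\chi'(y)\,e^{-y}|\nabla y|^2\,d\gamma\le\int\chi(y)\,e^{-y}\,d\gamma .
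\end{equation}
Moreover, $Q(a_1)\le\frac54m^2$.
\end{lem}

\begin{proof}
Let $Lv=\tr(A^{-1}D^2v)-\langle\nabla V(T),\nabla v\rangle$. The density of $\gamma$ equals $e^{-V(T)}\det A$, and the cofactor matrix of $A$ is divergence free. Hence $\int\xi\,Lv\,d\gamma=-\int\langle A^{-1}\nabla v,\nabla\xi\rangle d\gamma$ for compactly supported $\xi$. Differentiate the equation $\log\det A=V(T)-|x|^2/2+\text{const}$ twice along a unit vector $w$. Since $V$ is convex, we get
\[
L\Phi_{ww}=\tr\big[(A^{-1}\partial_wA)^2\big]+\langle D^2V(T)Aw,Aw\rangle-1\ge\tr\big[(A^{-1}\partial_wA)^2\big]-1 .
\]
Fix $x_0$, choose coordinates in which $A(x_0)=\mathrm{diag}(a_1,\dots,a_n)$, and let $w$ be the first coordinate vector. At $x_0$,
\[
\tr\big[(A^{-1}\partial_1A)^2\big]=\sum_{j,k}\frac{\Phi_{1jk}^2}{a_ja_k}\ge\frac{\langle A^{-1}\nabla\Phi_{11},\nabla\Phi_{11}\rangle}{a_1},\qquad\text{and so}\qquad L\log\Phi_{11}\ge-\frac1{a_1}.
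\]

The function $y=\max_{|w|=1}\log\Phi_{ww}$ is locally semiconvex, and $y-\log\Phi_{11}$ has a minimum at $x_0$. Thus $Ly\ge-e^{-y}$ at every point where $y$ is twice differentiable in the sense of Alexandrov. The singular part of $D^2y$ is nonnegative, so the inequality also holds in the sense of distributions:
\[
\int\langle A^{-1}\nabla y,\nabla\xi\rangle\,d\gamma\le\int\xi e^{-y}\,d\gamma
\]
for all nonnegative, compactly supported Lipschitz functions $\xi$.

Let $\zeta_j\uparrow1$ be cutoff functions with $\|\nabla\zeta_j\|_\infty\to0$. Recall that $y$, $A$ and $A^{-1}$ are bounded. Taking $\xi=e^y\zeta_j^2$ and absorbing the cross term by Cauchy--Schwarz shows that $\nabla y\in L^2(\gamma)$. Now take $\xi=\chi(y)\zeta_j$, let $j\to\infty$, and use $A^{-1}\ge e^{-y}\Id$. This proves \eqref{eq:energy}.

For $\chi(s)=e^{3s}$, \eqref{eq:energy} reads $3\int|\nabla a_1|^2d\gamma\le\int a_1^2\,d\gamma$. The Gaussian Poincar\'e inequality then gives $\Var_\gamma a_1\le m^2/2$, and the last claim follows from \eqref{eq:Q}.
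\end{proof}

Klartag and Kolesnikov \cite{KK} showed that the variance of each $\log a_i$ is bounded by a universal constant. For $i=1$, the next theorem identifies the extremal distribution in the convex order. Its first step follows the rearrangement method of Talenti and Chiti \cite{Ta,Ch}.

\begin{thm}\label{compare}
The function $Y:=y^*$ is locally absolutely continuous, and $0\le Y'\le1/\Lambda$ almost everywhere. For every convex $F\in C^1(\R)$,
\begin{equation}\label{eq:convex}
\int F(\log a_1)\,d\gamma\le\int F\big(\log(\sigma\Lambda)\big)\,d\gamma_1 .
\end{equation}
Furthermore,
\begin{equation}\label{eq:Qtop}
Q(a_1)\le\sigma^2 .
\end{equation}
\end{thm}

\begin{proof}
\emph{Step 1: a pointwise inequality.} The function $Y$ is bounded, and it is locally absolutely continuous by Theorem \ref{ehrhard}. Define
\[
q(z):=\frac{e^{Y(z)}}{\varphi(z)}\int_z^\infty e^{-Y}\varphi .
\]
Since $Y$ is nondecreasing, $0<q\le1/\Lambda$.

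For $z_1<z_2$, let $\chi(s)=\min\{(s-Y(z_1))_+,\,Y(z_2)-Y(z_1)\}$, and let $G$ be a primitive of $(\chi'(s)e^{-s})^{1/2}$. Then $G(y)^*=G(Y)$. By Theorem \ref{ehrhard}, \eqref{eq:energy}, and Fubini's theorem,
\[
\int_{z_1}^{z_2}(Y')^2e^{-Y}\varphi\le\int|\nabla G(y)|^2d\gamma\le\int_\R\chi(Y)e^{-Y}\varphi=\int_{z_1}^{z_2}Y'q\,e^{-Y}\varphi .
\]
As $z_1,z_2$ are arbitrary, $0\le Y'\le q\le1/\Lambda$ almost everywhere.

\emph{Step 2: a Riccati comparison.} Let $Y_0=\log(\sigma\Lambda)$ and $q_0=Y_0'=\Lambda-z$. By \eqref{eq:hazard}, $0<q_0\le1/\Lambda$. Differentiation gives
\begin{equation}\label{eq:riccati}
q'=-1+q(z+Y'),\qquad q_0'=-1+q_0(z+Y_0').
\end{equation}
Since $Y'\le q$, it follows that $(q-q_0)'\le(q+\Lambda)(q-q_0)$. If $q-q_0$ were negative at some point, it would be nonincreasing from that point on. This is impossible, because $q-q_0\ge-1/\Lambda\to0$ as $z\to+\infty$. Hence
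\[
\theta:=\log(q/q_0)\ge0 .
\]
Also $\theta\le-\log(\Lambda q_0)=-\log\Lambda'$, so $\theta\to0$ as $z\to+\infty$.

\emph{Step 3: tail integrals.} Let $\eta=Y-Y_0\in L^2(\gamma_1)$. By \eqref{eq:model} and the choice of $\sigma$, we have $\int\eta\,d\gamma_1=0$. From \eqref{eq:riccati},
\[
\eta'=\theta'+\frac1q-\frac1{q_0}=\theta'-\frac{e^\theta-1}{q}\le\theta'-\Lambda\theta .
\]
In other words, $p\eta'\le(p\theta)'$. We integrate over $(z,\infty)$, noting that $\eta$ grows only logarithmically at $+\infty$, and find
\[
\int_z^\infty\eta\varphi-p(z)\eta(z)\le-p(z)\theta(z)\le0 .
\]
This says that $z\mapsto p(z)^{-1}\int_z^\infty\eta\varphi$ is nonincreasing. Its limit at $-\infty$ is $0$, so $\int_z^\infty\eta\varphi\le0$ for every $z$.

A bounded nondecreasing function is a constant plus a positive mixture of indicators of half-lines $(z,\infty)$. By truncation, we conclude that
\begin{equation}\label{eq:order}
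\int\eta\,k\,d\gamma_1\le0\qquad\text{for every nondecreasing }k\in L^2(\gamma_1).
\end{equation}

\emph{Step 4: conclusion.} For convex $F$ we have $F(Y)-F(Y_0)\le F'(Y)\eta$, and $F'(Y)$ is bounded and nondecreasing. Thus \eqref{eq:order} gives \eqref{eq:convex}.

Similarly, $e^Y-e^{Y_0}\le e^Y\eta$, and $R(e^Y+e^{Y_0})$ is nonnegative and nondecreasing. Since $R$ is symmetric,
\[
Q(e^Y)-Q(e^{Y_0})=\int(e^Y-e^{Y_0})\,R(e^Y+e^{Y_0})\,d\gamma_1\le\int\eta\,e^Y R(e^Y+e^{Y_0})\,d\gamma_1\le0 .
\]
Theorem \ref{borell} and \eqref{eq:model} now give $Q(a_1)\le Q(e^Y)\le Q(\sigma\Lambda)=\sigma^2$.
\end{proof}

\begin{rem}
For $n=1$, \eqref{eq:Qtop} reads $\Var(\mu)\le e^{2H(\mu)-2}$. This is the theorem of Melbourne, Nayar, and Roberto \cite{MNR} that the exponential law has the least entropy among log-concave laws of given variance. A different extension to higher dimensions, involving the determinant of the covariance, is the subject of the preprint \cite{OAI}. We use neither result.
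\end{rem}

\subsection{The other eigenvalues}
The only information about $a_2,\dots,a_n$ that we need is that they lie below $a_1$.

\begin{lem}\label{weight}
We have
\begin{equation}\label{eq:split}
W^2\le\sum_{i=1}^nQ(a_i-1).
\end{equation}
If $K>0$ satisfies
\begin{equation}\label{eq:K}
\int\exp\big(2\rho(a_1)/K\big)\,d\gamma\le e^2,
\end{equation}
then $Q(a_i-1)\le K\delta_i$ for $i=1,\dots,n$.
\end{lem}

\begin{proof}
Since $\mu$ is centered, each component of $T(x)-x$ has mean zero. By the identity in \eqref{eq:Q},
\[
W^2=\int|T(x)-x|^2d\gamma=\int_0^1\E\tr\big[(A(Z)-\Id)(A(Z_t)-\Id)\big]\,dt .
\]
The trace of a product of two symmetric matrices is at most the scalar product of their decreasingly ordered spectra. This gives \eqref{eq:split}.

Let $\Theta=\rho(a_1)/K$. By the variational formula for the entropy, the Gaussian log-Sobolev inequality, and \eqref{eq:K}, every $u\in W^{1,2}(\gamma)$ with $\int u^2d\gamma=1$ satisfies
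\[
\int2\Theta u^2d\gamma\le\Ent(u^2)+\log\int e^{2\Theta}d\gamma\le2\int|\nabla u|^2d\gamma+2 .
\]
By homogeneity, $\int\Theta u^2d\gamma\le\int(|\nabla u|^2+u^2)\,d\gamma$ for all $u\in W^{1,2}(\gamma)$. For $u=R(a_i-1)$ the right side equals $Q(a_i-1)$. Therefore
\[
Q(a_i-1)^2=\Big(\int(a_i-1)u\,d\gamma\Big)^2\le Q(a_i-1)\int\frac{(a_i-1)^2}{\Theta}\,d\gamma .
\]
Finally, $(a_i-1)^2=\rho(a_i)\psi(a_i)\le\rho(a_1)\psi(a_i)$ by Lemma \ref{rho}, so the last integral is at most $K\delta_i$.
\end{proof}

\subsection{General case}

\begin{proof}[Proof of \eqref{eq:main}]
We first show that \eqref{eq:K} holds with
\[
K:=4\pi\max\big\{1,(3g/5)^2\big\}.
\]
Let $\sigma_0=\frac53\sqrt{2\pi/e}<2.534$. Then $\sigma^j/K\le\sigma_0^j/(4\pi)$ for $j=1,2$, and so
\[
\frac{2\bar\rho(\sigma\Lambda)}{K}\le\frac{\bar\rho(\sigma_0\Lambda)}{2\pi}\le0.33\,\Lambda^2+0.521\,\Lambda .
\]
The function $s\mapsto\exp(2\bar\rho(e^s)/K)$ is convex. By Lemma \ref{rho} and \eqref{eq:convex},
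\[
\int e^{2\rho(a_1)/K}d\gamma\le\int_\R e^{0.33\Lambda^2+0.521\Lambda}\,\varphi\,dz .
\]
Substitute $z=\alpha-1/\alpha$ with $\alpha>0$. By \eqref{eq:hazard}, $\Lambda-1/\Lambda\le z$, so $\Lambda(z)\le\alpha$. Since $(1+u)e^{1-u/2}\le2\sqrt e$ for $u\ge0$,
\[
\varphi(z)\,dz=(1+\alpha^{-2})\,e^{1-\alpha^{-2}/2}\,\varphi(\alpha)\,d\alpha\le2\sqrt e\,\varphi(\alpha)\,d\alpha .
\]
Now put $s=\sqrt{0.34}\,\alpha$ and note that $0.521/\sqrt{0.34}<0.9$. We obtain
\[
\int e^{2\rho(a_1)/K}d\gamma\le\frac{2\sqrt e}{\sqrt{0.34}}\int_0^\infty e^{0.9s}\varphi(s)\,ds=\frac{2\sqrt e}{\sqrt{0.34}}\,e^{0.405}\,p(-0.9)<5.66\cdot1.5\cdot0.82<7<e^2 .
\]
Thus Lemma \ref{weight} applies.

\emph{Case 1: $g\le5/3$.} Here $K=4\pi$. By Lemma \ref{weight} and \eqref{eq:deficit}, $W^2\le4\pi\delta\le2\pi(e^{2\delta}-1)$.

\emph{Case 2: $g>5/3$.} The function $s\mapsto\psi(e^s)$ is convex, so $\delta_1\ge\psi(g)$. Equivalently,
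\begin{equation}\label{eq:jensen}
2\pi e^{2\delta_1}\ge\sigma^2e^{1/g^2}.
\end{equation}
Since $25/9>e$, we have $K\le4\pi g^2/e=2\sigma^2\le4\pi e^{2\delta_1}$. Hence
\begin{equation}\label{eq:rest}
\sum_{i\ge2}Q(a_i-1)\le4\pi e^{2\delta_1}\delta' .
\end{equation}

For the largest eigenvalue, let $u=Q(a_1)^{1/2}$. By \eqref{eq:Q} and \eqref{eq:Qtop}, $1<g\le m\le u\le\sigma$. By Lemma \ref{energy}, $m\ge2u/\sqrt5$. Therefore
\[
Q(a_1-1)=u^2-2m+1\le u^2-\frac4{\sqrt5}u+1\le\sigma^2-\frac4{\sqrt5}\sigma+1 .
\]
On the other hand,
\[
\frac4{\sqrt5}\sigma+\sigma^2\big(e^{1/g^2}-1\big)\ge2.719\,g+2.311\Big(1+\frac1{2g^2}+\frac1{6g^4}\Big)>7.3>1+2\pi,
\]
because the middle expression is increasing for $g\ge5/3$ and equals $7.308\ldots$ at $g=5/3$. With \eqref{eq:jensen}, this gives
\[
Q(a_1-1)\le\sigma^2e^{1/g^2}-2\pi\le2\pi\big(e^{2\delta_1}-1\big).
\]
Adding \eqref{eq:rest}, and using \eqref{eq:split} and \eqref{eq:deficit}, we conclude that
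\[
W^2\le2\pi\big(e^{2\delta_1}(1+2\delta')-1\big)\le2\pi\big(e^{2\delta}-1\big).\qedhere
\]
\end{proof}

\subsection{Small deficit case}\label{sec:small}

\begin{proof}[Proof of Theorem \ref{small}]
In this proof $C$ denotes a universal constant, and $o(1)$ a quantity that tends to $0$ with $\delta$, uniformly in $\mu$ and $n$. Put
\[
v:=a_1/g,\qquad\kappa:=\int\psi(v)\,d\gamma .
\]
Since $\int\log v\,d\gamma=0$, the definition of $\psi$ gives $\delta_1=\psi(g)+\kappa/g^2$. Thus \eqref{eq:deficit} becomes
\begin{equation}\label{eq:three}
\psi(g)+\frac{\kappa}{g^2}+\delta'\le\delta .
\end{equation}
All three terms are nonnegative. In particular $g=1+o(1)$ and $\kappa=o(1)$.

\emph{Step 1: the tail of $v$.} Fix $t=11/10$. Let $\Xi$ be a fixed continuous, positive, nondecreasing function on $[t,\infty)$ with $\Xi(x)\le Ce^{2x^2}$. We claim that
\begin{equation}\label{eq:tail}
\int_{\{v>t\}}\Xi(v)\,d\gamma\le(1+o(1))\,\frac{\Xi(t)}{\psi(t)}\int_{\{v>t\}}\psi(v)\,d\gamma .
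\end{equation}
We may assume that $\{v>t\}$ has positive measure, which we write as $p(z_0)$. Then $p(z_0)\le\kappa/\psi(t)$, so $z_0\to+\infty$ as $\delta\to0$. Since $Y$ is continuous, $v^*(z_0)=t$. By Theorem \ref{compare}, $Y'\le1/\Lambda\le1/z$ for $z>0$. Hence $v^*(z)\le tz/z_0$ for $z\ge z_0$.

Since $\Lambda>z$, we also have $p(sz_0)/p(z_0)\le e^{-(s^2-1)z_0^2/2}$ for $s\ge1$. So, under $\gamma_1$ conditioned on $(z_0,\infty)$, the variable $z/z_0$ is stochastically dominated by $(1+2\mathcal E/z_0^2)^{1/2}$, where $\mathcal E$ is a standard exponential variable. By dominated convergence,
\[
\int_{\{v>t\}}\Xi(v)\,d\gamma\le p(z_0)\,\E\,\Xi\Big(t\sqrt{1+2\mathcal E/z_0^2}\Big)=(1+o(1))\,\Xi(t)\,p(z_0).
\]
This proves \eqref{eq:tail}, because $\psi(v)\ge\psi(t)$ on $\{v>t\}$.

We apply \eqref{eq:tail} to the four functions
\[
(x-1)^2,\qquad x-1-\log x,\qquad e^{2x^j-2}-1-2j\log x\quad(j=1,2).
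\]
On $(0,t]$, the first is at most $\rho(t)\psi(x)$, and $\rho(t)\le t^2<5/4$ by \eqref{eq:tangent} with $b=1$. The others are at most $C\psi(x)$ on $(0,t]$, since they vanish to second order at $1$ and grow logarithmically at $0$. Recalling that $\int\log v\,d\gamma=0$, we obtain, for small $\delta$,
\begin{equation}\label{eq:moments}
\int(v-1)^2d\gamma\le\frac54\kappa,\qquad 0\le\int v\,d\gamma-1\le C\kappa,\qquad\int e^{2v^j}d\gamma\le e^2(1+C\kappa)\quad(j=1,2).
\end{equation}

\emph{Step 2: the largest eigenvalue.} By \eqref{eq:moments}, $|m-g|\le C\kappa$, so $(m-1)^2=(g-1)^2+o(1)\kappa$. Also $\Var_\gamma a_1\le\frac54g^2\kappa$. Thus \eqref{eq:Q} gives
\begin{equation}\label{eq:topsmall}
Q(a_1-1)\le\rho(g)\psi(g)+\Big(\frac58+o(1)\Big)\kappa .
\end{equation}

\emph{Step 3: the other eigenvalues.} By \eqref{eq:tangent} with $b=g$, the convexity of the exponential, and \eqref{eq:moments},
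\[
\int e^{2\rho(a_1)/\rho(g)}d\gamma\le e^2(1+C\kappa)\le e^{2(1+C\kappa)}.
\]
By Jensen's inequality, \eqref{eq:K} holds with $K=\rho(g)(1+C\kappa)$. Since $\delta'=o(1)$, Lemma \ref{weight} yields
\begin{equation}\label{eq:restsmall}
\sum_{i\ge2}Q(a_i-1)\le\rho(g)\delta'+o(1)\kappa .
\end{equation}

\emph{Step 4: conclusion.} Add \eqref{eq:topsmall} and \eqref{eq:restsmall}. The coefficient of $\kappa$ is $\frac58+o(1)$, while $\rho(g)/g^2=1+o(1)$. So, once $\delta$ is below a universal constant, \eqref{eq:split} and \eqref{eq:three} give
\[
W^2\le\rho(g)\Big(\psi(g)+\frac\kappa{g^2}+\delta'\Big)\le\rho(g)\,\delta .
\]
Let $s\ge1$ solve $\psi(s)=\delta$. Since $\psi(g)\le\delta$ and $\psi$ increases on $[1,\infty)$, we have $g\le s$. Hence $W^2\le\rho(s)\psi(s)=(s-1)^2$, which is \eqref{eq:small}.

The Gaussian with covariance $\mathrm{diag}(s^2,1,\dots,1)$, $s\geq1$, has $W=s-1$ and $\delta=\psi(s)$, so it gives equality.
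\end{proof}

\subsection{Sharpness}\label{sec:sharp}
Taking the product with a standard Gaussian changes neither $\delta$ nor $W_2$. It is therefore enough to construct examples on the line.

\begin{proof}[End of the proof of Theorem \ref{main}]
Let $\mathcal E$ be standard exponential and $Z$ an independent standard normal variable. Let $\nu_\tau$ be the law of $\mathcal E-1+\tau Z$, and let $\mu_{s,\tau}$ be its dilation by $s$. These measures are centered and log-concave. They satisfy
\[
J(\mu_{s,\tau})\le(s\tau)^{-2},\qquad H(\mu_{s,\tau})=H(\nu_\tau)+\log s,\qquad W_2(\mu_{s,\tau},\gamma_1)\ge s-1 .
\]
By \eqref{eq:euclid},
\[
\liminf_{s\to\infty}\ e^{-2\delta(\mu_{s,\tau})}\,W_2^2(\mu_{s,\tau},\gamma_1)\ge2\pi\,e^{2-2H(\nu_\tau)} .
\]
As $\tau\to0$, $\nu_\tau$ converges to $\nu_0$ weakly and with second moments. Lower semicontinuity of the relative entropy gives $\limsup_{\tau\to0}H(\nu_\tau)\le H(\nu_0)=1$. Hence no constant below $2\pi$ is admissible in \eqref{eq:main}.
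\end{proof}

Inequality \eqref{eq:small} implies $W_2^2\le e\cdot e^{2\delta}$. Since $e<2\pi$, the same examples show that Theorem \ref{small} needs a restriction on the deficit.

\begin{proof}[Proof of Proposition \ref{range}]
(i) Let $P_t$ be the Ornstein--Uhlenbeck semigroup. Under the stated hypothesis, \cite[Theorem 1 and its proof]{FIL} gives
\[
I(P_tf)\le\frac{e^{-4t}\,I(f)}{\epsilon+(1-\epsilon)e^{-2t}},\qquad \delta(f)\ge\frac{\epsilon(\epsilon-1-\log\epsilon)}{2(1-\epsilon)^2}\,I(f),
\]
with the constants extended by continuity at $\epsilon=1$. By Otto and Villani \cite{OV}, $W_2(fd\gamma,d\gamma)\le\int_0^\infty\sqrt{I(P_tf)}\,dt$. The first estimate bounds this integral by $\sqrt{I(f)}/(1+\sqrt\epsilon)$. The second then gives
\[
W_2^2(fd\gamma,d\gamma)\le\frac{2(1-\sqrt\epsilon)^2}{\epsilon(\epsilon-1-\log\epsilon)}\,\delta(f)=\rho(\epsilon^{-1/2})\,\delta(f).
\]
By the Bakry--\'Emery criterion, this applies to $\mathcal F(\epsilon,M)$. Equality holds for $\mathcal N(0,\epsilon^{-1}\Id)$, whose density with respect to $\gamma$ belongs to $\mathcal F(\epsilon,M)$ whenever that class is nonempty.

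(ii) We adapt the distant-bump examples of \cite{Kim,ELS}. Put $k=-\epsilon>0$. For large $\ell$, define $\ell'\in(0,\ell)$ by $(1+1/k)(\ell^2-\ell'^2)=2\log\ell$, so that $\ell'/\ell\to1$. Set $x_1=\ell+(\ell+\ell')/k$, $b=x_1+\ell'$, and
\[
U(x):=\begin{cases}
x^2/2,&x\le\ell,\\
\ell^2/2+\ell(x-\ell)-k(x-\ell)^2/2,&\ell\le x\le x_1,\\
(x-b)^2/2+\log\ell,&x\ge x_1 .
\end{cases}
\]
Then $U\in C^{1,1}$ and $\epsilon\le U''\le1$. Let $\mu_\ell$ be the probability measure proportional to $e^{-U}dx$.

The middle interval has length $O(\ell)$, and $\ell^2/2\le U\le O(\ell^2)$ on it. Hence $\int e^{-U}\to\sqrt{2\pi}$ and $\int Ue^{-U}\to\sqrt{2\pi}/2$ as $\ell\to\infty$, so $H(\mu_\ell)\to H(\gamma_1)$. Also $J(\mu_\ell)=\int U''d\mu_\ell\le1$. By \eqref{eq:euclid}, $\delta(\mu_\ell)\to0$.

On the other hand, $\mu_\ell([-1,1])\ge c$ and $\mu_\ell([b-1,b+1])\ge c/\ell$ for some $c>0$, and $b\ge\ell$. So the variance of $\mu_\ell$ tends to infinity. The recentered measures have densities in $\mathcal F(\epsilon,M)$, and their distance to $\gamma_1$ is at least $\Var(\mu_\ell)^{1/2}-1\to\infty$.
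\end{proof}

\section{Controlling the entropy}\label{S4}

As observed in \cite[\S4]{IM}, a $W_2$ estimate can be converted into an entropy estimate by means of the HWI inequality of Otto and Villani \cite{OV}:
\[
\Ent(f)\le W_2(fd\gamma,d\gamma)\sqrt{I(f)}-\frac12W_2^2(fd\gamma,d\gamma).
\]

\begin{cor}\label{entropy}
If $f$ is normalized and $f\,d\gamma$ is log-concave, then
\begin{equation}\label{eq:fisher}
\sqrt{2\Ent(f)}\le\sqrt{I(f)}\le\sqrt{2\pi\big(e^{2\delta(f)}-1\big)}+\sqrt{2\delta(f)} .
\end{equation}
In particular,
\begin{equation}\label{eq:improved}
\Ent(f)\le\frac12I(f)-\frac12\log\Big(1+\frac{I(f)}{13}\Big).
\end{equation}
\end{cor}

\begin{proof}
The HWI inequality can be rewritten as $(\sqrt I-W_2)^2\le2\delta$. Together with Theorem \ref{main} and the log-Sobolev inequality, this gives \eqref{eq:fisher}. Since $2\delta\le e^{2\delta}-1$ and $(1+\sqrt{2\pi})^2<13$, we deduce that $I\le13(e^{2\delta}-1)$. This is \eqref{eq:improved}.
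\end{proof}

\begin{rem}
By Talagrand's inequality, $W_2^2\le2\Ent\le I$. Hence the three members of \eqref{eq:fisher} are asymptotically equivalent along the exponential examples of \S\ref{sec:sharp}. It follows that the coefficient $\frac12$ of the logarithm in \eqref{eq:improved} is optimal. The number $13$ is not optimal, but it cannot be lowered below $2\pi$.
\end{rem}

\end{document}
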